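\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\pibar}{\overline{\Pi}}
\newcommand{\wt}{\widetilde}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\eqd}{\stackrel{\mathrm{D}}{=}}
\newcommand{\topr}{\stackrel{P}{\to}}
\newcommand{\XX}{\mathbb{X}}

\title{Short proofs of the trimming identities for a L\'evy process\\ and of dominance over its largest jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buchmann, Fan and Maller found the joint law of a L\'evy process with its $r$ largest jumps removed, its similarly trimmed quadratic variation, and the size of the last jump removed. Their theorem permits any atoms in the L\'evy measure, and hence tied jumps. We give a short, elementary proof of the full theorem. Each jump receives a label in such a way that the labels form a homogeneous Poisson process and the jumps are trimmed in order of their labels. The identities then follow from independence at a fixed level, by rounding the $r$th label up to a grid. The point process version has the same proof. We also give a short, self-contained proof of the same authors' characterisation of when the process dominates its largest jump as $t\downarrow0$.
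\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\ge0}$ be a real L\'evy process with quadratic variation $V$, and remove from it the $r$ largest jumps, or the $r$ jumps of largest modulus, occurring by time $t$. The main theorem of Buchmann, Fan and Maller \cite[Theorem 2.1]{BFM} represents what is left as a truncated L\'evy process plus Poisson numbers of tied jumps, the truncation level being governed by an independent Gamma variable. Our purpose is to prove this theorem by a simpler argument.

Representations of this kind descend from the series expansions of LePage, Woodroofe and Zinn \cite{LWZ}; see Rosi\'nski \cite{Ros} for a survey. For subordinators, the ordered jumps were studied by Perman \cite{Per} and Pitman and Yor \cite{PY}, and Kevei and Mason \cite{KM13,KM14} obtained related representations and limit laws for ratios. When the L\'evy measure has no atoms, it is classical that the jumps below the $r$th largest are, given its size, again Poisson. Later work by Fan \cite{Fan} on asymmetric trimming, and by Ipsen, Kevei and Maller \cite{IKM} on conditional laws, takes the general theorem from \cite{BFM} as its starting point.

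The proof in \cite{BFM} is the only one we know of in that generality. It rebuilds the jumps from a homogeneous Poisson process by the inverse L\'evy measure method, and restores their signs with a Radon--Nikodym derivative. It then matches the tie-breaking rule by permuting blocks of equal jumps, and identifies the trimmed point process through its Laplace functional. Finally it returns to $X$ by a limit of compensated sums.

None of these steps is needed if one maps in the opposite direction, from the given jumps to a homogeneous process. The paths of $X$ are then kept, with their signs and their compensation, and only finitely many jumps are ever subtracted. Ties are dealt with by the definition of the map.

The two devices we use are old. The map is the randomised probability integral transform (Ferguson \cite{Fer}, R\"uschendorf \cite{Rus}), applied here to a L\'evy tail. The rounding argument is the textbook proof of the strong Markov property. Our contribution is the observation that these two are enough.

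Section \ref{s2} states and proves the representation, together with its point process version \cite[Theorem 1]{BFM}. Section \ref{s3}, which can be read separately, treats the main dominance result \cite[Theorem 7]{BFM}. Section \ref{s4} comments on the scope of the arguments.

\section{Distributional representations}\label{s2}

Let $X$ have canonical triplet $(\gamma,\sigma^2,\Pi)$, relative to the truncation function $x\mathbf 1_{\{|x|\le1\}}$, and put $V_t=\sigma^2t+\sum_{0<s\le t}(\Delta X_s)^2$. For $y>0$ write
\[
\pibar^+(y)=\Pi((y,\infty)),\qquad \pibar^-(y)=\Pi((-\infty,-y)),\qquad \pibar=\pibar^++\pibar^-.
\]
For a tail function $T$, let $\Delta T(y)=T(y-)-T(y)$ and $T^{\leftarrow}(v)=\inf\{y>0:T(y)\le v\}$, $v>0$.

When $\pibar(0+)=\infty$, list the jumps in $(0,t]$ by decreasing modulus as $\wt{\Delta X}_t^{(1)},\wt{\Delta X}_t^{(2)},\ldots$. When $\pibar^+(0+)=\infty$, list the positive jumps in decreasing order as $\Delta X_t^{(1)},\Delta X_t^{(2)},\ldots$. In both lists, tied jumps are put in uniformly random order. The trimmed variables are
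\[
{}^{(r)}\wt X_t=X_t-\sum_{i=1}^r\wt{\Delta X}_t^{(i)},\qquad
{}^{(r)}\wt V_t=V_t-\sum_{i=1}^r\bigl(\wt{\Delta X}_t^{(i)}\bigr)^2,
\]
and ${}^{(r)}X_t$, ${}^{(r)}V_t$, defined likewise from the second list.

For $v>0$, let $\wt X^v$ be $X$ with all jumps $|\Delta X_s|\ge\pibar^{\leftarrow}(v)$ subtracted, and let $X^v$ be $X$ with all jumps $\Delta X_s\ge\pibar^{+,\leftarrow}(v)$ subtracted. Their quadratic variations $\wt V^v$ and $V^v$ are obtained by subtracting the squares of the same jumps from $V$.

\begin{theorem}[Buchmann, Fan and Maller]\label{main}
Let $t>0$ and $r\in\mathbb N$. Let $\Gamma_r$ be a $\mathrm{Gamma}(r,1)$ random variable and $Y^+,Y^-,Y$ unit rate Poisson processes, with $X,\Gamma_r,Y^+,Y^-,Y$ independent.

{\rm(i)} Suppose $\pibar(0+)=\infty$. Put $y_v=\pibar^{\leftarrow}(v)$ and
\[
\kappa^\pm(v)=\bigl(\pibar(y_v-)-v\bigr)\frac{\Pi(\{\pm y_v\})}{\Delta\pibar(y_v)},
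\]
read as $0$ if $\Delta\pibar(y_v)=0$. Then
\begin{align}
&\bigl({}^{(r)}\wt X_t,\,{}^{(r)}\wt V_t,\,|\wt{\Delta X}_t^{(r)}|\bigr)\label{repi}\\
&\quad\eqd\Bigl(\wt X_t^v+y_v\bigl(Y^+_{t\kappa^+(v)}-Y^-_{t\kappa^-(v)}\bigr),\
\wt V_t^v+y_v^2\bigl(Y^+_{t\kappa^+(v)}+Y^-_{t\kappa^-(v)}\bigr),\ y_v\Bigr)\Big|_{v=\Gamma_r/t}.\nonumber
\end{align}

{\rm(ii)} Suppose $\pibar^+(0+)=\infty$. Put $y_v=\pibar^{+,\leftarrow}(v)$ and $\kappa(v)=\pibar^+(y_v-)-v$. Then
\begin{equation}\label{repii}
\bigl({}^{(r)}X_t,\,{}^{(r)}V_t,\,\Delta X_t^{(r)}\bigr)
\eqd\bigl(X_t^v+y_vY_{t\kappa(v)},\ V_t^v+y_v^2Y_{t\kappa(v)},\ y_v\bigr)\big|_{v=\Gamma_r/t}.
\end{equation}
\end{theorem}

The proof uses two standard facts about Poisson point processes (PPPs).
\begin{itemize}
\item[(P1)] The points $(s,\Delta X_s)$ with $\Delta X_s\ne0$ form a PPP with intensity $\rmd s\otimes\Pi(\rmd x)$. If $B$ is a Borel set bounded away from $0$, the jumps with values in $B$ are independent of the process obtained by subtracting them from $X$. (L\'evy--It\^o; Sato \cite[Theorem 19.2]{Sato}.)
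\item[(P2)] Giving the points of a PPP i.i.d.\ marks produces a PPP with the product intensity. A measurable image of a PPP is a PPP with the image intensity. Restrictions of a PPP to disjoint sets are independent. (Last and Penrose \cite[Chapter 5]{LP}.)
\end{itemize}

We fix $t$ and treat both parts together. In part (i), call every jump in $(0,t]$ \emph{eligible}, put $T=\pibar$, and drop the tildes. In part (ii), call the positive jumps in $(0,t]$ eligible, and put $T=\pibar^+$, $\kappa^+=\kappa$, $\kappa^-=0$ and $Y^+=Y$. In either case $y_v=T^\leftarrow(v)\in(0,\infty)$, and the claim is that
\begin{equation}\label{claim}
\bigl({}^{(r)}X_t,\,{}^{(r)}V_t,\,|\Delta X_t^{(r)}|\bigr)\eqd(R^v,y_v)\big|_{v=\Gamma_r/t},
\end{equation}
where
\[
R^v=(X_t^v,V_t^v)+Y^+_{t\kappa^+(v)}\,(y_v,y_v^2)+Y^-_{t\kappa^-(v)}\,(-y_v,y_v^2).
\]

\subsection{Labelling the jumps}

Give the eligible jumps i.i.d.\ marks, uniform on $(0,1)$, and list jumps of equal modulus in increasing order of their marks. This is the uniformly random order required. To a jump $x$ with mark $u$, assign the \emph{label}
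\[
\ell=T(|x|)+u\,\Delta T(|x|).
\]
Since $T(|x|)\le\ell\le T(|x|-)$, the labels are nondecreasing along the list. Also $T(y_v)\le v\le T(y_v-)$, and $T(y)>v$ for $y<y_v$. So, for every $v>0$,
\begin{equation}\label{dich}
|x|>y_v\ \Longrightarrow\ \ell\le v,\qquad\qquad |x|<y_v\ \Longrightarrow\ \ell>v.
\end{equation}

\begin{lemma}\label{lab}
The labels form a Poisson process of rate $t$ on $(0,\infty)$. If $L$ is the $r$th smallest label, then $L\eqd\Gamma_r/t$. Almost surely, the first $r$ jumps in the list are those with labels at most $L$, and $|\Delta X_t^{(r)}|=y_L$.
\end{lemma}

\begin{proof}
On average there are $tT(y_v)$ eligible jumps of modulus greater than $y_v$. There are on average $t\Delta T(y_v)$ of modulus equal to $y_v$, and their labels are uniform on $[T(y_v),T(y_v-)]$. By \eqref{dich}, the mean number of labels not exceeding $v$ is therefore
\[
tT(y_v)+t\bigl(v-T(y_v)\bigr)=tv.
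\]
The first assertion now follows from (P1) and (P2), and it gives $L\eqd\Gamma_r/t$. It also shows that the labels are a.s.\ distinct, so they increase strictly along the list and the $r$th jump has label $L$. By \eqref{dich}, $y_L\le|\Delta X_t^{(r)}|\le y_v$ for all $v<L$. As $L$ has a density, it is a.s.\ a continuity point of the monotone function $v\mapsto y_v$. Hence $|\Delta X_t^{(r)}|=y_L$ a.s.
\end{proof}

\subsection{Representations for the trimmed processes}

\begin{proof}[Proof of Theorem \ref{main}]
For $v>0$ let
\[
W^v=(X_t,V_t)-\sum_{\text{jumps $x$ with label}\,\le v}(x,x^2).
\]
The sum is finite, and $v\mapsto W^v$ is a right-continuous step function. By Lemma \ref{lab}, the left side of \eqref{claim} equals $(W^L,y_L)$ a.s.

First keep $v$ fixed. Let $K^\pm$ count the eligible jumps that equal $\pm y_v$ and have label greater than $v$. By \eqref{dich},
\[
W^v=(X_t^v,V_t^v)+K^+(y_v,y_v^2)+K^-(-y_v,y_v^2).
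\]
A label uniform on $[T(y_v),T(y_v-)]$ exceeds $v$ with probability $(T(y_v-)-v)/\Delta T(y_v)$, so $K^\pm$ is Poisson with mean $t\kappa^\pm(v)$. (If $\Delta T(y_v)=0$, both $K^\pm$ and $\kappa^\pm(v)$ vanish.) Now $K^+$, $K^-$ and the set of labels in $(0,v]$ come from three disjoint regions of the marked PPP of eligible jumps with $|x|\ge y_v$. By (P1) and (P2) they are independent of each other and of $(X_t^v,V_t^v)$. Thus
\begin{equation}\label{fixed}
W^v\eqd R^v,\quad\text{and $W^v$ is independent of the labels in $(0,v]$.}
\end{equation}

To replace $v$ by $L$, let $f:(0,\infty)\times\mathbb R^2\to\mathbb R$ be bounded and continuous. The function $g(v)=Ef(v,W^v)=Ef(v,R^v)$ is bounded and right-continuous. Put $L_n=\lceil nL\rceil/n$. The event $\{L_n=k/n\}$ is determined by the labels in $(0,k/n]$, so \eqref{fixed} gives
\[
Ef(L_n,W^{L_n})=\sum_{k\ge1}P(L_n=k/n)\,g(k/n)=Eg(L_n).
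\]
As $n\to\infty$, $L_n\to L$ from above. By right-continuity and bounded convergence,
\[
Ef(L,W^L)=Eg(L)=Eg(\Gamma_r/t)=Ef\bigl(\Gamma_r/t,R^{\Gamma_r/t}\bigr),
\]
the last step because $\Gamma_r$ is independent of $(X,Y^+,Y^-)$. So $(L,W^L)\eqd(\Gamma_r/t,R^{\Gamma_r/t})$. Applying the map $(v,w)\mapsto(w,y_v)$ to both sides proves \eqref{claim}.
\end{proof}

The point process version, \cite[Theorem 1]{BFM}, needs no further work. Let $\XX_t=\sum\delta_{(s,\Delta X_s)}$, summed over the eligible jumps. Write ${}^{(r)}\XX_t$ for $\XX_t$ with the first $r$ jumps of the list deleted, and $\XX_t^{<y}$ for its restriction to $\{|x|<y\}$.

\begin{corollary}
Let $\xi_i^\pm$, $i\ge1$, be i.i.d.\ uniform on $(0,t)$ and independent of everything else. In either case of Theorem \ref{main},
\[
\bigl(|\Delta X_t^{(r)}|,\,{}^{(r)}\XX_t\bigr)\eqd
\Biggl(y_v,\ \XX_t^{<y_v}+\sum_{i=1}^{Y^+_{t\kappa^+(v)}}\delta_{(\xi_i^+,\,y_v)}
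+\sum_{i=1}^{Y^-_{t\kappa^-(v)}}\delta_{(\xi_i^-,\,-y_v)}\Biggr)\Bigg|_{v=\Gamma_r/t}.
\]
\end{corollary}

\begin{proof}
Let $W^v$ now be $\XX_t$ with the points of label at most $v$ deleted, and let $R^v$ be the point measure on the right. The $K^\pm$ surviving ties occur at i.i.d.\ uniform times, so \eqref{fixed} holds again. The map $v\mapsto W^v$ is still a right-continuous step function. The last paragraph of the preceding proof therefore applies, with $\mathbb R^2$ replaced by the space of point measures on $[0,t]\times(\mathbb R\setminus\{0\})$ in the vague topology.
\end{proof}

\section{$X$ dominating its largest jump}\label{s3}

From here on, tildes again denote modulus trimming. For $0<x\le1$ put $\nu(x)=\gamma-\int_{x<|y|\le1}y\,\Pi(\rmd y)$ and
\begin{align*}
A(x)&=\gamma+\pibar^+(1)-\pibar^-(1)-\int_x^1\bigl(\pibar^+(y)-\pibar^-(y)\bigr)\,\rmd y
=\nu(x)+x\bigl(\pibar^+(x)-\pibar^-(x)\bigr),\\
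U(x)&=\sigma^2+2\int_0^xy\pibar(y)\,\rmd y=\sigma^2+\int_{|y|\le x}y^2\,\Pi(\rmd y)+x^2\pibar(x).
\end{align*}
The second forms come from Fubini's theorem, and they show that
\begin{equation}\label{AU}
x^2\pibar(x)\le U(x),\qquad |A(x)-\nu(x)|\le x\pibar(x)\le\sqrt{U(x)\pibar(x)}.
\end{equation}
Let $S_t^x$ be $X_t$ with the jumps of modulus greater than $x$ subtracted. It is independent of those jumps, and
\begin{equation}\label{mom}
ES_t^x=t\nu(x),\qquad \operatorname{Var}S_t^x=t\bigl(U(x)-x^2\pibar(x)\bigr).
\end{equation}

\begin{theorem}[Buchmann, Fan and Maller]\label{dom}
Suppose $\pibar^+(0+)=\infty$. The following are equivalent, with limits taken as $t\downarrow0$ or $x\downarrow0$:
\begin{itemize}
\item[\rm(a)] $X_t/\Delta X_t^{(1)}\topr\infty$;
\item[\rm(b)] $X_t/|\wt{\Delta X}_t^{(1)}|\topr\infty$;
\item[\rm(c)] $\sigma^2=0$ and $A(x)/(x\pibar(x))\to\infty$;
\item[\rm(d)] $X$ is positively relatively stable, that is, $X_t/b_t\topr1$ for some nonstochastic $b_t>0$;
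\item[\rm(e)] $A(x)/\sqrt{U(x)\pibar(x)}\to\infty$;
\item[\rm(f)] $xA(x)/U(x)\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
The equivalence of (c) and (d) is due to Doney and Maller \cite{DM}. The proof of Theorem \ref{dom} in \cite{BFM} rests on that result, on Theorem \ref{main}, and on Doney's criterion \cite{Don} for $P(X_t>0)\to1$. We use none of these. The idea of prescribing a few large jumps and applying a normal approximation to the remainder is in the spirit of Kesten and Maller \cite{KM94} and of \cite{Don}. The saving comes from choosing $t$ as a function of $x$, so that exactly one large jump is expected.
\end{remark}

\begin{proof}
(a) $\Rightarrow$ (e): Let $x\downarrow0$, take $t=1/\pibar(x)$, which tends to $0$, and write $S=S_t^x$. The numbers $N^+$ and $N^-$ of jumps in $(0,t]$ above $x$ and below $-x$ are Poisson, with means $p=\pibar^+(x)/\pibar(x)$ and $1-p$. They are independent of each other and of $S$.

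Fix $k\in\mathbb N$ and suppose $S\le kx$. If $(N^+,N^-)=(1,0)$, then $X_t=S+\Delta X_t^{(1)}\le(k+1)\Delta X_t^{(1)}$. If $(N^+,N^-)=(0,k)$, then $X_t\le S-kx\le0$. Since $p\ge1/2$ or $1-p\ge1/2$,
\[
P\bigl(X_t\le(k+1)\Delta X_t^{(1)}\bigr)\ge e^{-1}\Bigl(p+\frac{(1-p)^k}{k!}\Bigr)P(S\le kx)\ge\frac{P(S\le kx)}{e\,2^kk!}.
\]
So (a) implies $S/x\topr\infty$.

Let $m$ and $\tau^2$ be the mean and variance of $S/x$. By \eqref{mom},
\[
\frac{m}{\sqrt{1+\tau^2}}=\frac{\nu(x)}{\sqrt{U(x)\pibar(x)}},
\]
and by \eqref{AU} it is enough to show that this tends to $\infty$. Passing to subsequences, we may assume that $\tau$ is bounded or that $\tau\to\infty$. In the first case $S/x-m$ is tight, so $m\to\infty$. In the second, $Z=(S/x-m)/\tau$ is infinitely divisible with mean $0$, variance $1$ and L\'evy measure carried by $[-1/\tau,1/\tau]$. Its characteristic exponent then differs from $-\theta^2/2$ by at most $|\theta|^3/(6\tau)$, so $Z$ converges in distribution to $N(0,1)$. As $P(Z\le-m/\tau)=P(S\le0)\to0$, we get $m/\tau\to\infty$. This proves (e).

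(e) $\Rightarrow$ (c): The limit in (c) follows from $x\pibar(x)\le\sqrt{U(x)\pibar(x)}$. By Cauchy--Schwarz, $|\nu(x)|\le|\gamma|+\sqrt{U(1)\pibar(x)}$, so $A(x)=O\bigl(\sqrt{\pibar(x)}\bigr)$ by \eqref{AU}. Thus (e) forces $U(x)\to0$, that is, $\sigma^2=0$.

(c) $\Rightarrow$ (f): Fix $K>0$. For all small $y$ we have $A(y)\ge(K+1)y\pibar(y)>0$. The locally absolutely continuous function $yA(y)$ then satisfies
\[
(yA(y))'\ge A(y)-y\pibar(y)\ge Ky\pibar(y)\quad\text{a.e.}
\]
Integrate over $(\varepsilon,x)$, discard the positive term $\varepsilon A(\varepsilon)$, and let $\varepsilon\downarrow0$. Since $\sigma^2=0$, this gives $xA(x)\ge KU(x)/2$ for all small $x$.

(f) $\Rightarrow$ (d): By (f) and \eqref{AU}, $A(x)/x\to\infty$. As $A$ is continuous, for small $t$ we can choose $b_t\to0$ with $tA(b_t)=b_t$. Then
\[
\eta_t:=\frac{tU(b_t)}{b_t^2}=\frac{U(b_t)}{b_tA(b_t)}\to0,\qquad t\pibar(b_t)\le\eta_t.
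\]
With $S=S_t^{b_t}$, \eqref{AU} and \eqref{mom} show that each of $P(X_t\ne S)$, $|ES/b_t-1|$ and $\operatorname{Var}(S/b_t)$ is at most $\eta_t$. Chebyshev's inequality gives (d).

(d) $\Rightarrow$ (b): Under (d), $|Ee^{\rmi\theta X_t/b_t}|\to1$ locally uniformly in $\theta$. Hence $t\int(1-\cos(\theta y/b_t))\,\Pi(\rmd y)\to0$ locally uniformly. Fix $\varepsilon>0$. The average of the integrand over $0\le\theta\le2/\varepsilon$ is at least $1/2$ when $|y|>\varepsilon b_t$. Therefore
\[
P\bigl(|\wt{\Delta X}_t^{(1)}|>\varepsilon b_t\bigr)\le t\pibar(\varepsilon b_t)\to0,
\]
which together with (d) gives (b).

(b) $\Rightarrow$ (a): This holds because $0<\Delta X_t^{(1)}\le|\wt{\Delta X}_t^{(1)}|$ a.s.
\end{proof}

\section{Related results}\label{s4}

The rounding argument in Section \ref{s2} used only that $\{L\le v\}$ is determined by the labels in $(0,v]$. It therefore applies to any random level $L\in(0,\infty)$ with this property, and gives $(L,W^L)\eqd(L',R^{L'})$, where $L'$ is a copy of $L$ independent of $(X,Y^+,Y^-)$. The number of jumps trimmed may thus depend on the sizes of those already removed.

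The remaining limit theorems of \cite{BFM}, which concern comparability with the largest jump, positive against negative jumps, and two-sided and subsequential dominance, are not reproved here.

\end{document}
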